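# A short proof of the Kovalev–Onninen invertibility theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovalev and Onninen proved that a nonconstant quasiregular map whose differential uniformly avoids negative eigenvalues is a local homeomorphism, and a homeomorphism if it is defined on all of $\mathbb R^n$. We give a short proof, which also covers their extension to unbounded distortion. The main device is to add a cone-shaped bump to the map and compare Brouwer degrees. The proof needs no theory of discrete open maps, no local index and no Lusin conditions.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$ is a domain, $n\ge2$, $\|\cdot\|$ is the operator norm, and $J_f=\det Df$. For $-1<\delta\le1$ put

$$
\mathcal M(\delta)=\{A\in\mathbb R^{n\times n}:\ \langle A\xi,\xi\rangle\ge\delta|A\xi||\xi|\ \text{ for all }\xi\in\mathbb R^n\}.
$$

Sobolev maps are identified with their continuous representatives.

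**Theorem 1** (Kovalev–Onninen [KO]). *Let $f\in W^{1,n}_{\rm loc}(\Omega;\mathbb R^n)$ be nonconstant, let $\delta>-1$, and suppose that*

$$
Df\in\mathcal M(\delta)\quad\text{and}\quad \|Df\|^n\le KJ_f\qquad\text{a.e.}
$$

*Here $K\ge1$ is a constant or, more generally, a function in $L^p_{\rm loc}(\Omega)$, with $p=1$ if $n=2$ and $p>n-1$ if $n\ge3$. Then $f$ is a local homeomorphism. If $\Omega=\mathbb R^n$, then $f$ is a homeomorphism onto its image, and the image is $\mathbb R^n$ when $K$ is constant.*

The case of constant $K$ is the main theorem of [KO], and the general case is Theorems 4 and 5 there. (Numbers refer to the arXiv version of December 2008.) Theorem 5 of that version also asserts surjectivity for unbounded $K$. That assertion has to be dropped, since $f(x)=(\arctan x_1,\dots,\arctan x_n)$ satisfies the hypotheses with $\delta=0$ and a continuous $K$.

### Previous work

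Iwaniec, Kovalev and Onninen [IKO] treated planar quasiregular maps with $\operatorname{Re}f_z\ge0$. After [KO], Kovalev, Onninen and Rajala [KOR] showed that an integrable inner distortion suffices for the local statement. That refinement is not reproved here. I know of no earlier proof of Theorem 1 simpler than the original one, which studies

$$
f_\lambda(x)=f(x)+\lambda x,\qquad\lambda>0,
$$

in four steps.

1. Singular value estimates bound the distortion of $f_\lambda$. The theorems of Reshetnyak [Re], Iwaniec–Šverák [IS] and Manfredi–Villamor [MV] then show that $f$ and all the $f_\lambda$ are discrete and open.
2. A lower bound for $\liminf_{x\to a}|f_\lambda(x)-f_\lambda(a)|/|x-a|$ is proved in terms of the local index. This is the technical core. It uses a Sobolev regularity theorem for push-forwards under branched maps, Lusin's conditions $(N)$ and $(N^{-1})$, and the fact that the branch set is null.
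3. Semicontinuity of the index and a continuation in $\lambda$, following an idea of Kirchheim and Székelyhidi [KS], show that $f_\lambda$ does not branch.
4. John's global inversion theorem [Jo], and a proposition on discrete open limits of local homeomorphisms with a proof by Väisälä, finish the argument.

### What is new

We keep the family $f_\lambda$ and the idea of decreasing $\lambda$. The new ingredient is Lemma 3, a degree argument of a few lines showing that $f_\lambda$ is open at a linear rate. It requires no prior knowledge of discreteness or openness. It replaces step 2, makes step 1 unnecessary for $f_\lambda$, and reduces the continuation in step 3 to the triangle inequality. One path-lifting argument then gives the local and global conclusions together.

The distortion inequality is needed for injectivity only through the following property of $f$ itself:

**(L)** *Every $a\in\Omega$ has arbitrarily small open neighbourhoods $D\Subset\Omega$ with $f(a)\notin f(\partial D)$.*

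**Theorem 2.** *Let $f\in W^{1,n}_{\rm loc}(\Omega;\mathbb R^n)$ satisfy* (L)*, and let $Df\in\mathcal M(\delta)$ a.e. for some $\delta>-1$. Then $f$ is a local homeomorphism. If $\Omega=\mathbb R^n$, then $f$ is a homeomorphism onto its image.*

Every discrete map satisfies (L). So Theorem 2 also contains [KO, Theorem 6], which assumes that $f$ is discrete and open and, for $n\ge3$, that $f\in W^{1,p}_{\rm loc}$ with $p>(n-1)^2$.

Section 2 proves Theorem 2. Under the hypotheses of Theorem 1, property (L) follows at once from the discreteness theorems quoted in [KO]. It is weaker than those theorems, however, and Section 3 proves it directly, so that we do not depend on them.

## 2. Proof of Theorem 2

The sets $\mathcal M(\delta)$ grow as $\delta$ decreases, so we may assume $-1<\delta\le0$. Put $c=\sqrt{1-\delta^2}$. We begin with two elementary facts.

First,

$$
\det(A+\lambda I+E)>0\qquad\text{if } A\in\mathcal M(\delta),\ \lambda>0,\ \|E\|<c\lambda. \tag{1}
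$$

Indeed, for $|\xi|=1$ and $0\le t\le1$,

$$
|tA\xi+\lambda\xi|^2\ge(t|A\xi|+\delta\lambda)^2+c^2\lambda^2\ge c^2\lambda^2 .
$$

Hence $\lambda I+t(A+E)$ is invertible for all $t\in[0,1]$, and its determinant keeps the sign it has at $t=0$.

In particular $J_{f_\lambda}>0$ a.e. A $W^{1,n}_{\rm loc}$ map with a.e. positive Jacobian has a continuous representative (Vodop'yanov–Gol'dshtein; see [HK, Chapter 2]). This justifies our convention that $f$ is continuous.

Second, let $g\in W^{1,n}_{\rm loc}(\Omega;\mathbb R^n)$ be continuous with $J_g>0$ a.e., and let $G\Subset\Omega$ be open. Then

$$
\deg(g,G,y)\ge1\qquad\text{for all } y\in g(G)\setminus g(\partial G). \tag{2}
$$

This follows from the integral formula $\deg(g,G,y)=\int_G\psi(g)J_g$, where $\psi\ge0$ is continuous, has integral $1$, and is supported in a ball about $y$ that misses $g(\partial G)$. The formula is classical for smooth maps and passes to $g$ by mollification; see [FG]. If we take $\psi(y)>0$, the integral is positive.

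**Lemma 3.** *If $\lambda>0$ and $B(a,r)\subset\Omega$, then*

$$
f_\lambda(B(a,r))\supset B(f_\lambda(a),c\lambda r).
$$

*In particular, $f_\lambda$ is open.*

*Proof.* Suppose that $y=f_\lambda(a)+v$, with $|v|<c\lambda r$, is not in $f_\lambda(B(a,r))$. Choose $\rho<r$ with $|v|<c\lambda\rho$, put $B=B(a,\rho)$, and define

$$
h(x)=f_\lambda(x)+\Big(1-\frac{|x-a|}{\rho}\Big)v .
$$

The added term has Lipschitz constant $|v|/\rho<c\lambda$, so $J_h>0$ a.e. by (1). Also $h(a)=y$, and $h=f_\lambda$ on $\partial B$. By (2),

$$
1\le\deg(h,B,y)=\deg(f_\lambda,B,y)=0,
$$

a contradiction. ∎

**Lemma 4.** *For every $\lambda>0$, each $a\in\Omega$ has a neighbourhood in which*

$$
|f_\lambda(x)-f_\lambda(x')|\ge c\lambda|x-x'|. \tag{3}
$$

*Thus $f_\lambda$, being open, is a local homeomorphism.*

*Proof.* Fix $a$, and call $\lambda>0$ *good* if $f_\lambda$ is injective near $a$.

Suppose that $\lambda$ is good, say $f_\lambda$ is injective on $B(a,3r)\subset\Omega$. For distinct $x,x'\in B(a,r)$, the ball $B(x,|x-x'|)$ lies in $B(a,3r)$ and omits $x'$. Its image therefore omits $f_\lambda(x')$, and Lemma 3 gives (3). Consequently

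$$
|f_\mu(x)-f_\mu(x')|\ge(c\lambda-|\lambda-\mu|)\,|x-x'|\qquad\text{on }B(a,r),
$$

so every $\mu\in[(1-c/2)\lambda,\lambda]$ is good. Iterating, every $\mu\in(0,\lambda]$ is good. It remains to show that all large $\lambda$ are good.

Take a cube $Q=a+(-2r,2r)^n\Subset\Omega$ and any $\lambda>\frac2r\max_{\overline Q}|f|$. Put $B=B(a,r)$ and $g=f_\lambda$. For $z\in B$, the homotopy $\lambda(x-z)+t(f(x)-f(z))$, $0\le t\le1$, does not vanish for $x\in\partial Q$. Hence

$$
y\notin g(\partial Q)\quad\text{and}\quad\deg(g,Q,y)=1\qquad\text{for all } y\in g(B).
$$

Suppose that $g(x_1)=g(x_2)$ for distinct $x_1,x_2\in B$. Cut $Q$ into open boxes $Q_1\ni x_1$ and $Q_2\ni x_2$ by a slice $S$ parallel to a face. By Fubini's theorem we can choose $S$ so that $g|_S\in W^{1,n}(S)$. Then $g(S)$ has measure zero. Indeed, if $S$ is divided into $(n-1)$-cubes $P$ of side $\ell$, Morrey's inequality gives

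$$
\sum_P(\operatorname{diam}g(P))^n\le C\ell\int_S\|D(g|_S)\|^n\longrightarrow0\qquad(\ell\to0).
$$

The set $g(B\cap Q_1)\cap g(B\cap Q_2)$ is nonempty, and it is open by Lemma 3. So it contains a point $y\notin g(S)$. By (2),

$$
1=\deg(g,Q,y)=\deg(g,Q_1,y)+\deg(g,Q_2,y)\ge2 .
$$

This contradiction shows that $g$ is injective on $B$. ∎

The neighbourhoods in Lemma 4 may shrink as $\lambda\to0$. We obtain a fixed one from the classical lifting argument behind Hadamard's global inverse function theorem (compare [Jo]).

**Lemma 5.** *Let $g=f_\lambda$ with $\lambda>0$. Let $G$ be open, possibly unbounded, with $\overline G\subset\Omega$. Let $V$ be an open convex set disjoint from $g(\partial G)$, and let $W\subset G$ be a nonempty connected set with $g(W)\subset V$. Then there is a continuous $u\colon V\to G$ with $g\circ u=\mathrm{id}$ on $V$ and $u\circ g=\mathrm{id}$ on $W$.*

*Proof.* Fix $a\in W$. For $y\in V$, lift the segment $t\mapsto(1-t)g(a)+ty$ through the local homeomorphism $g|_G$, starting at $a$. The lift is unique as long as it exists.

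By (3), a lift defined on $[0,T)$ is Lipschitz with constant $|y-g(a)|/(c\lambda)$, so it has a limit in $\overline G$ as $t\to T$. This limit is mapped into $V$, so it is not on $\partial G$. Hence the lift extends to all of $[0,1]$. Let $u(y)$ be its endpoint, so that $g(u(y))=y$. The finitely many local inverses of $g$ that lift one segment also lift all nearby segments, so $u$ is continuous.

The set $\{x\in W:u(g(x))=x\}$ contains $a$ and is closed in $W$. It is also open in $W$, because $g(u(g(x)))=g(x)$ and $g$ is locally injective. So it equals $W$. ∎

*Proof of Theorem 2.* We choose $G,V,W$, independent of $\lambda$, to which Lemma 5 applies for all small $\lambda>0$.

- For the global statement, take $G=V=W=\mathbb R^n$.
- For the local statement at $a\in\Omega$, use (L) to find an open $G\Subset\Omega$ containing $a$ with $3\rho:=\operatorname{dist}(f(a),f(\partial G))>0$. Let $V=B(f(a),2\rho)$, and let $W\subset G$ be a ball about $a$ on which $|f-f(a)|<\rho$. Lemma 5 applies once $\lambda\sup_G|x|<\rho$. (A similar choice appears in Väisälä's argument in [KO, Proposition 7].)

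By invariance of domain, it suffices to show that $f$ is injective on $W$. Suppose that $f(x_1)=f(x_2)=y$ for distinct $x_1,x_2\in W$. By (L), there is an open $D\Subset\Omega$ with $x_1\in D$, $x_2\notin D$ and $y\notin f(\partial D)$.

For small $\lambda$, let $u$ be given by Lemma 5. As $x$ runs through the segment $[x_1,x_2]$, the point $y+\lambda x$ runs through $[f_\lambda(x_1),f_\lambda(x_2)]\subset V$. So $u(y+\lambda x)$ traces a path from $x_1$ to $x_2$. This path meets $\partial D$ at some point $z=u(y+\lambda x)$. There $f(z)+\lambda z=y+\lambda x$, and therefore

$$
0<\operatorname{dist}(y,f(\partial D))\le\lambda|x-z|\le\lambda\big(|x_1-x_2|+\operatorname{diam}D\big).
$$

Letting $\lambda\to0$ gives a contradiction. ∎

## 3. Property (L) and the proof of Theorem 1

The next proposition is known, being a weak form of the theorems of [Re, IS, MV]. The proof is a version of the log-log energy estimate of [MV] and Onninen–Zhong [OZ]. A reader who accepts those theorems, as [KO] does, can skip it.

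**Proposition 6.** *Let $f\in W^{1,n}_{\rm loc}(\Omega;\mathbb R^n)$ be continuous and nonconstant, with $\|Df\|^n\le KJ_f$ a.e. and $K$ as in Theorem 1. Then $f$ satisfies* (L).

*Proof.* After a translation in the target, it suffices to verify (L) at the points of $Z=f^{-1}(0)$. First let $a\in\Omega\cap\partial Z$. Choose a ball $B$ centred at $a$ with $2B\Subset\Omega$ and $|f|<1/e$ on $2B$. Take $0\le\eta\in C_c^\infty(2B)$ with $\eta=1$ on $B$. We show that almost every sphere in $B$ centred at $a$ misses $Z$.

For $k\in\mathbb N$ and $s,|y|<1/e$, put

$$
\theta_k(s)=\frac{\min\{1,(ks-1)_+\}}{s\log(1/s)},\qquad
X_k(y)=\frac{y}{|y|^n}\int_0^{|y|}\theta_k(s)^ns^{n-1}\,ds,
$$

both extended by zero at the origin. The field $X_k$ is $C^1$, and $\operatorname{div}X_k(y)=\theta_k(|y|)^n$. Since the numerator of $\theta_k$ is nondecreasing and at most $1$, we also have $|X_k(y)|\le\theta_k(|y|)^{n-1}$.

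We use Piola's identity

$$
\operatorname{div}\big[(\operatorname{adj}Df)\,X_k(f)\big]=(\operatorname{div}X_k)(f)\,J_f,
$$

which holds in distributions by mollification. Put $H_k=\theta_k(|f|)\|Df\|$. Testing with $\eta^n$ and using $\|\operatorname{adj}Df\|\le\|Df\|^{n-1}$, we get

$$
\int\eta^n\frac{H_k^n}{K}\le\int\eta^n\theta_k(|f|)^nJ_f\le n\int\eta^{n-1}|\nabla\eta|\,H_k^{n-1}.
$$

Hölder's inequality now gives

$$
\int_B\frac{H_k^n}{K}\le n^n\int|\nabla\eta|^nK^{n-1}<\infty .
$$

Let $q=np/(p+1)$. By Hölder's inequality again, $\|H_k\|_{L^q(B)}^n\le\|K\|_{L^p(B)}\int_BH_k^n/K$. So $(H_k)$ is bounded in $L^q(B)$.

The continuous functions $w_k=\int_{|f|}^{1/e}\theta_k(s)\,ds\ge0$ satisfy $|\nabla w_k|\le H_k$. They increase to $w=\log\log(1/|f|)$, which is infinite exactly on $Z$. Since $a\in\partial Z$, the function $w$ is bounded on some ball inside $B$. By Poincaré's inequality, $(w_k)$ is bounded in $W^{1,q}(B)$.

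By Fubini's theorem and Fatou's lemma, $\liminf_k\|w_k\|_{W^{1,q}(S)}<\infty$ for almost every sphere $S\subset B$ centred at $a$. Either $q>n-1$, or $n=2$ and $q=1$. In both cases $W^{1,q}(S)$ embeds in $L^\infty(S)$. Hence $w$ is bounded on $S$, that is, $S\cap Z=\varnothing$.

This proves (L) at every $a\in\Omega\cap\partial Z$. It also shows that no such $a$ is a limit of interior points of $Z$. So the interior of $Z$ is closed in $\Omega$, and it is empty because $f$ is nonconstant. Thus $Z=\Omega\cap\partial Z$, and the proof is complete. ∎

*Proof of Theorem 1.* By Proposition 6 and Theorem 2, $f$ is a local homeomorphism, and a homeomorphism onto its image if $\Omega=\mathbb R^n$. If in addition $K$ is constant, then $f$ is quasiconformal. Its image is then $\mathbb R^n$, by the classical fact that $\mathbb R^n$ cannot be mapped quasiconformally onto a proper subdomain [Vä, §17]. ∎
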